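\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem*{question*}{Question}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\E}{\operatorname{\mathbf E}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\Var}{\operatorname{\mathbf{Var}}}
\newcommand{\ind}[1]{\mathbb{I}[#1]}
\newcommand{\F}{\bm{F}}
\newcommand{\Find}{\bm{F}_{ind}}
\newcommand{\Myer}{\mathsf{Myer}}
\newcommand{\AR}{\mathsf{AR}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\dd}{\,\mathrm{d}}

\title{On Short Proofs of Robustness to $k$-wise Independence\\ in Single-Item Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
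\maketitle

\begin{abstract}
Gravin and Wang (2024) proved that Myerson's mechanism keeps a constant fraction of its revenue when the bidders' values are only $3$-wise independent, and that pairwise independence is not enough. We give a short proof of this theorem. The positive part follows from a union bound, Myerson's payment identity, and two integrations. It needs no case analysis, covers irregular marginals and every fixed tie-breaking order, and lowers the loss factor from $64$ to $6$.

We also give a short proof of their companion theorem, that the second-price auction with any anonymous reserve is robust to pairwise independence for regular marginals. Here the factor drops from $18.07$ to $8/(4-\pi)<9.32$.
\end{abstract}

\section{Introduction}

Myerson's mechanism~\cite{Myerson} is computed from the bidders' marginal distributions alone, but its optimality depends on their values being mutually independent. A seller can realistically test independence only within small groups of bidders. It is therefore useful to know which revenue guarantees follow from independence of such groups.

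Caragiannis, Gravin, Lu and Wang~\cite{CGLW} showed that independence of pairs suffices for sequential posted pricing. Gravin and Wang~\cite{GW} then settled the matter for the optimal mechanism: pairs do not suffice, and triples do. Their proof for triples fixes a level of virtual value through an ex-ante relaxation and adapts the tie-breaking rule to that level. It then treats four cases, according to the sign of the level and to whether one bidder dominates in probability or in revenue. None of these distinctions appears in the statement, which suggests the following.

\begin{question*}
Is there one direct calculation that proves $3$-wise robustness of Myerson's mechanism for all marginals at once?
\end{question*}

\subsection{Model: $k$-wise Independence and Robustness}

We use the model of~\cite{GW}. One item is offered to $n$ bidders. Their values $v_1,\dots,v_n\ge0$ have known marginals $F_1,\dots,F_n$ and an unknown joint prior $\F$. The prior is \emph{$k$-wise independent} if every set of at most $k$ values is mutually independent. Let $\Find=\prod_iF_i$, and let $\mathcal M(\F)$ be the expected revenue of a truthful mechanism $\mathcal M$ under $\F$.

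\begin{definition}[\cite{GW}]
A mechanism $\mathcal M$ is \emph{$k$-wise-robust with constant $c$} if $c\cdot\mathcal M(\F)\ge\mathcal M(\Find)$ for every $k$-wise independent $\F$ with the given marginals. The constant may not depend on $n$ or on the marginals.
\end{definition}

The least $k$ for which such a constant exists is the \emph{degree of independence-robustness} of $\mathcal M$.

\subsection{Our results}

\begin{enumerate}
\item We prove that Myerson's mechanism is $3$-wise-robust with constant $6$, for regular and irregular marginals alike (Theorem~\ref{thm:three}). In~\cite{GW} the seller may choose a convenient tie-breaking rule. Here every fixed priority order works, and hence so does a random one. We also include the pairwise independent counterexample of~\cite{GW}, with a shorter verification (Theorem~\ref{thm:two}). Together these show that the degree is exactly $3$.
\item For regular marginals, we prove that the second-price auction $\AR_r$ with any anonymous reserve $r$ is pairwise-robust with constant $8/(4-\pi)$ (Theorem~\ref{thm:ar}). The bound holds between any two pairwise independent priors with the same marginals.
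\end{enumerate}

Table~\ref{tab} compares the constants, which we do not claim to be optimal. For identical marginals and the monopoly reserve, \cite{GW} gives the sharper constant $2.63$. Theorem~\ref{thm:ar} covers that setting but does not recover that constant.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Mechanism} & \textbf{Marginals} & \textbf{Independence} & \textbf{In \cite{GW}} & \textbf{Here}\\ \hline
Myerson & regular or irregular & $3$-wise & $64$ & $6$\\ \hline
$\AR_r$ & regular & pairwise & $18.07$ & $9.32$\\ \hline
\end{tabular}
\caption{Robustness constants. The value $64$ comes from the proof of \cite[Theorem~3.2]{GW}.}
\label{tab}
\end{table}

\paragraph{Techniques.}
We keep one idea from \cite[Claim~3.1]{GW}: after conditioning on two values, a union bound controls all the others. There it is applied at one fixed level, and the cases arise because it may be unlikely that two bidders reach that level. We apply it at the level of the \emph{runner-up}, wherever she happens to be, and we count the seller as a possible runner-up. If $u$ competitors are expected above her, the union bound gives the weight $1-u$. Integrating over the runner-up turns this into $(1-u)^2/2$, and integrating over the winner gives $1/6$.

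For $\AR_r$ we follow~\cite{GW} in splitting the revenue integral at the ex-ante price and in bounding quantiles by regularity. The new step is a single function that controls the lower bound and both parts of the upper bound. The two parts are matched by the reflection $x\mapsto1/x$, a two-bidder instance of which is implicit in \cite[Appendix~B]{GW}. This replaces the three cases of the original proof, its two appendices, the bounds of Boros and Pr\'ekopa~\cite{BP}, and a numerical integration.

\subsection{Related Work}

The closest work is~\cite{GW}, and we know of no other proof of its robustness theorems. Second-moment bounds for pairwise independent bidders were used earlier in~\cite{CGLW}, including the bound on the probability of a sale that reappears in Section~\ref{sec:ar}. Dughmi, Kalayci and Patel~\cite{DKP} and Gupta, Hu, Kehne and Levin~\cite{GHKL} study prophet inequalities and contention resolution on matroids under pairwise independence. Integrating a union bound along an order, as we do, is a familiar device in contention resolution. Abdallah and Wajc~\cite{AW} study pairwise independent prophet inequalities and contrast their robustness with the failure of Myerson's mechanism. For independent regular bidders, Fu, Liaw and Randhawa~\cite{FLR} also pass from an ex-ante solution to the event that two bidders exceed a price.

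\section{Preliminaries}
\label{sec:prelim}

Write $x_+=\max\{x,0\}$ and $q_i(x)=\Pr[v_i\ge x]$.

\paragraph{Regularity \& Ironing.}
For $q\in(0,1]$ let $V_i(q)=\max\{x:q_i(x)\ge q\}$. The \emph{revenue curve} is $R_i(q)=qV_i(q)$, with $R_i(0)=0$, and $\overline R_i$ is its least concave majorant. The marginal is \emph{regular} if $R_i$ is concave. The \emph{ironed virtual value} $\varphi_i(x)$ is the right derivative of $\overline R_i$ at $\Pr[v_i>x]$, taken to be $-\infty$ at $1$. It is nondecreasing in $x$, and it is the usual $x-\frac{1-F_i(x)}{f_i(x)}$ for a regular marginal with density $f_i$. We abbreviate $\varphi_i(v_i)$ to $\varphi_i$.

In Section~\ref{sec:myerson} we use the tail condition that is standard for Myerson's theorem: $xq_i(x)\to0$ as $x\to\infty$. It holds for every marginal with a finite mean. Without it, maximizing virtual value need not be optimal. A remark after Theorem~\ref{thm:three} covers the heavier tails for which it still is.

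\paragraph{Myerson's mechanism.}
Treat the seller as participant $0$, with $v_0=\varphi_0=0$. Fix a priority order, given by a permutation $\sigma$ of $\{0,\dots,n\}$. The \emph{score} of participant $i$ is $z_i=(\varphi_i,\sigma_i)$. Scores are compared lexicographically, so two participants never tie. The highest score gets the item. If the winner is $i\ge1$ and the second-highest score is $y$, she pays the threshold bid
\[
p_i(y)=\inf\{x\ge0:(\varphi_i(x),\sigma_i)>y\}.
\]
The only result we use about this mechanism is the classical payment identity. See \cite[Chapter~3]{Hartline} for the treatment by revenue curves and~\cite{MS} for distributions without densities.

\begin{fact}[Myerson~\cite{Myerson}]
For every bidder $i\ge1$ and every fixed score $y\ge z_0$,
\begin{equation}
\label{eq:identity}
\E\big[p_i(y)\,\ind{z_i>y}\big]=\E\big[\varphi_i\,\ind{z_i>y}\big].
\end{equation}
Consequently, $\Myer(\Find)=\E_{\Find}[\max_{0\le i\le n}\varphi_i]$.
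\end{fact}

Indeed, with $q=\Pr[z_i>y]$ the two sides are $R_i(q)$ and $\overline R_i(q)$. They agree because the event has the form $\{\varphi_i>t\}$ or $\{\varphi_i\ge t\}$, and so does not split an ironed interval. The consequence follows by conditioning on the highest competing score.

\section{Independence-Robustness Degree of Myerson's Mechanism}
\label{sec:myerson}

\subsection{Pairwise Independence Does Not Suffice}

The construction in this subsection is due to Gravin and Wang.

\begin{theorem}
\label{thm:two}
For every $n\ge2$ there are $n+1$ regular marginals and a pairwise independent prior $\F$ with $\Myer(\Find)>n$ and $\Myer(\F)<3$.
\end{theorem}

\begin{proof}
Let $X$ have the equal revenue distribution on $[1,n]$, so $\Pr[X\ge x]=1/x$ on this interval. Bidders $1,\dots,n$ have the law of $X/n$, and bidder $n+1$ has the law of $nX+\frac12$. These laws are regular. Call a bidder \emph{high} if her value is at the top of its support, which has probability $1/n$. Each of the first $n$ bidders has virtual value $1$ when high and $0$ otherwise. The last has virtual value $n^2+\frac12$ when high and $\frac12$ otherwise. Hence $\Myer(\Find)\ge\E[\varphi_{n+1}]=n+\frac12$.

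Under $\F$, all bidders are high with probability $1/n^2$. Otherwise exactly one is high, chosen uniformly. Given who is high, the values are drawn independently from their conditional laws. A given bidder is high with probability $\frac1{n^2}+\frac{n-1}{n^2}=\frac1n$, and a given pair with probability $\frac1{n^2}$. So $\F$ is pairwise independent with the required marginals.

If all are high, the payment is at most $n^2+\frac12$. If only the last bidder is high, she would win with any value in her support, so she pays $n+\frac12$. In the remaining outcomes one of the first $n$ bidders wins and pays at most $1$. Thus
\[
\Myer(\F)\le\frac1{n^2}\Big(n^2+\frac12\Big)+\frac{n-1}{n^2}\Big(n+\frac12\Big)+\frac{n-1}{n}=3-\frac3{2n}.\qedhere
\]
\end{proof}

\subsection{$3$-Wise-Robustness}

For a set $J$ of participants, let $s_J(y)=\sum_{j\in J}\Pr[z_j>y]$ be the expected number of their scores above $y$. It depends only on the marginals. The next lemma is the substitution $u=s_J(y)$. It is an equality when there are no atoms, and it says that atoms can only help.

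\begin{lemma}
\label{lem:sub}
Let $I$ be an interval of scores. Suppose that, in expectation, $a$ members of $J$ score above $I$ and $b-a$ score in $I$. Then for every nonincreasing $g\ge0$,
\[
\sum_{j\in J}\E\big[g(s_J(z_j))\,\ind{z_j\in I}\big]\ \ge\ \int_a^bg(u)\dd u .
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the sum of the laws of the $z_j$, $j\in J$, restricted to $I$. For $y\in I$ we have $s_J(y)=b-\mu\{y'\le y\}\in[a,b]$. Fix $u\in[a,b]$. The set $\{y\in I:s_J(y)>u\}$ is a countable increasing union of segments $\{y'\in I:y'\le y\}$ of measure less than $b-u$, so its measure is at most $b-u$. Thus the image of $\mu$ under $s_J$ is stochastically dominated by Lebesgue measure on $[a,b]$, which has the same total mass. Since $g$ is nonincreasing, the inequality follows.
\end{proof}

\begin{theorem}
\label{thm:three}
For every priority order and every $3$-wise independent prior $\F$, with regular or irregular marginals, $6\cdot\Myer(\F)\ge\Myer(\Find)$.
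\end{theorem}

\begin{proof}
Write $s$ for $s_{\{0,\dots,n\}}$ and $s_{-i}$ for $s_{\{0,\dots,n\}\setminus\{i\}}$. Fix a bidder $i\ge1$, and let $\Rev_i$ be her expected payment under $\F$.

She pays $p_i(z_j)$ when $z_i>z_j$ and no third score exceeds $z_j$. These events are disjoint for different $j\in\{0,\dots,n\}\setminus\{i\}$. Given $v_i$ and $v_j$, every third score keeps its marginal law, by $3$-wise independence. By the union bound, none of them exceeds $z_j$ with conditional probability at least $(1-s_{-i}(z_j))_+$. Therefore
\begin{align}
\Rev_i&\ge\sum_{j\ne i}\E\Big[p_i(z_j)\,\ind{z_i>z_j}\,\big(1-s_{-i}(z_j)\big)_+\Big]\notag\\
&=\sum_{j\ne i}\E\Big[(\varphi_i)_+\,\ind{z_i>z_j}\,\big(1-s_{-i}(z_j)\big)_+\Big]\label{eq:virtual}\\
&\ge\E\Big[(\varphi_i)_+\int_{s_{-i}(z_i)}^{n}(1-u)_+\dd u\Big]
\ \ge\ \frac12\,\E\Big[(\varphi_i)_+\big(1-s(z_i)\big)_+^2\Big].\label{eq:runnerup}
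\end{align}
Each term of the sums involves only the independent pair $v_i,v_j$. For \eqref{eq:virtual}, fix $v_j$ and apply \eqref{eq:identity}. The seller is counted in $s_{-i}$, so the weight vanishes unless $z_j\ge z_0$, and then $z_i>z_j$ forces $\varphi_i\ge0$. For \eqref{eq:runnerup}, fix $v_i$ and apply Lemma~\ref{lem:sub} to the other $n$ participants and the scores below $z_i$. Then use $s_{-i}\le s$.

Now sum over $i$ and write $(\varphi_i)_+=\int_0^\infty\ind{\varphi_i>t}\dd t$. Put $\lambda(t)=\sum_i\Pr[\varphi_i>t]$. Lemma~\ref{lem:sub}, applied to all participants and the scores with virtual value above $t$, gives
\begin{align*}
\Myer(\F)&\ge\frac12\int_0^\infty\sum_i\E\Big[\ind{\varphi_i>t}\big(1-s(z_i)\big)_+^2\Big]\dd t
\ \ge\ \frac12\int_0^\infty\!\!\int_0^{\lambda(t)}(1-u)_+^2\dd u\dd t\\
&=\frac16\int_0^\infty\Big(1-\big(1-\lambda(t)\big)_+^3\Big)\dd t
\ \ge\ \frac16\int_0^\infty\min\{1,\lambda(t)\}\dd t .
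\end{align*}
Finally, $\min\{1,\lambda(t)\}\ge\Pr_{\Find}[\max_i\varphi_i>t]$, and this probability integrates to $\Myer(\Find)$.
\end{proof}

\begin{remark*}[Heavy tails]
The tail condition can be dropped whenever the mechanism remains optimal with finite revenue. Put $c_i=\overline R_i(0^+)$. The right side of \eqref{eq:identity} then gains $c_i$ for every $y$ with $\Pr[z_i>y]>0$. So $\Myer(\Find)\le\E_{\Find}[\max_i\varphi_i]+\sum_ic_i$. Optimality forces equality, since this bound is approached by also letting each bidder buy outright at a suitably large price. Equality requires $\Pr[z_i>z_j\mid z_j]>0$ almost surely whenever $c_i>0$ and $j\ne i$. Hence \eqref{eq:virtual} gains $c_i\sum_{j\ne i}\E[(1-s_{-i}(z_j))_+]$, which is at least $c_i/2$ by Lemma~\ref{lem:sub}. The theorem follows as before.
\end{remark*}

\section{Pairwise-Robustness of the Second-Price Auction}
\label{sec:ar}

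The auction $\AR_r$ sells if some value is at least $r$, and charges the larger of $r$ and the second-highest value. Let $N_x=|\{i:v_i\ge x\}|$. Then $\AR_r(\F)=\int_0^\infty G_{\F}(x)\dd x$, where
\[
G_{\F}(x)=\Pr_{\F}[\text{payment}\ge x]=
\begin{cases}\Pr_{\F}[N_r\ge1],&0<x\le r,\\ \Pr_{\F}[N_x\ge2],&x>r.\end{cases}
\]
We use two classical inequalities. \emph{Cantelli's inequality} says that if $\E Y\ge d>0$ and $\Var Y\le h$, then $\Pr[Y>0]\ge d^2/(d^2+h)$. \emph{Chebyshev's integral inequality} says that $\int_0^1fg\ge\int_0^1f\cdot\int_0^1g$ for bounded nonincreasing $f$ and $g$. Regularity enters only through the following standard estimate, a form of which is \cite[Lemma~4.5]{GW}.

\begin{lemma}
\label{lem:regular}
Let $F_i$ be regular and $\Pr[v_i>1]\le\alpha_i\le\Pr[v_i\ge1]$. Then for $0<x<1$,
\[
q_i(x)\ge\frac{\alpha_i}{\alpha_i+x(1-\alpha_i)}
\qquad\text{and}\qquad
q_i(1/x)\le\frac{x\alpha_i}{1-\alpha_i+x\alpha_i}.
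\]
\end{lemma}

\begin{proof}
Drop the index $i$. We claim that $b\,q(b)(1-q(a))\le a\,q(a)(1-q(b))$ for $0<a<b$. This is trivial unless $0<q(b)\le q(a)<1$. In that range $R(q(a))=a\,q(a)$ and $R(q(b))=b\,q(b)$, since $V(q)=R(q)/q$ is continuous on $(0,1)$. The claim then says that $R(q)/(1-q)$ is nondecreasing, which holds because $R$ is concave and $R(1)\ge0$.

Take $(a,b)=(x,1)$ and use $q(1)\ge\alpha$. Then take $b=1/x$, let $a\downarrow1$, and use $q(a)\le\alpha$. This gives
\[
\alpha\big(1-q(x)\big)\le x\,q(x)(1-\alpha)
\qquad\text{and}\qquad
q(1/x)(1-\alpha)\le x\alpha\big(1-q(1/x)\big),
\]
which rearrange to the stated bounds.
\end{proof}

\begin{theorem}
\label{thm:ar}
Let $\F$ and $\F'$ be pairwise independent priors with the same regular marginals. For every $r\ge0$,
\[
\AR_r(\F')\le\frac{8}{4-\pi}\cdot\AR_r(\F).
\]
In particular, taking $\F'=\Find$, the auction $\AR_r$ is pairwise-robust with constant $9.32$.
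\end{theorem}

\begin{proof}
The payments of $\AR_r$ and $\AR_0$ differ by at most $r$, so it suffices to treat $r>0$. Rescale values and reserve so that $\inf\{x\ge r:\E N_x\le1\}=1$, and put $m=\min\{1,\E N_r\}$. Then $r\le1$ and $\sum_i\Pr[v_i>1]\le1$. If $r<1$, then $m=1$, and $\E N_1\ge1$ by left continuity. So whether $r<1$ or $r=1$, we can choose numbers
\[
\Pr[v_i>1]\le\alpha_i\le\Pr[v_i\ge1]\qquad\text{with}\qquad\sum_i\alpha_i=m.
\]
For $0<x<1$ define
\[
h(x)=\sum_i(1-\alpha_i)\,q_i(x),\qquad
H(x)=\begin{cases}m,&x\le r,\\ \min\{1,h(x)\},&x>r,\end{cases}\qquad
\omega(x)=\frac{(1-x)^2}{1+(1-x)^2}.
\]
All three functions are nonincreasing. Note that the range $r<x<1$ is nonempty only if $m=1$.

\begin{claim}
\label{clm}
For $0<x<1$,
\[
\textup{(a)}\ \ G_{\F}(x)\ge\omega(x)H(x),\qquad
\textup{(b)}\ \ G_{\F'}(x)\le H(x),\qquad
\textup{(c)}\ \ G_{\F'}(1/x)\le x^2H(x).
\]
\end{claim}

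The claim implies the theorem. By (b) and (c),
\[
\AR_r(\F')=\int_0^1\Big(G_{\F'}(x)+\frac{G_{\F'}(1/x)}{x^2}\Big)\dd x\le2\int_0^1H .
\]
By (a) and Chebyshev's integral inequality,
\[
\AR_r(\F)\ge\int_0^1\omega H\ge\int_0^1\omega\cdot\int_0^1H=\Big(1-\frac\pi4\Big)\int_0^1H .
\]
It remains to prove Claim~\ref{clm}. We abbreviate $q_i=q_i(x)$ and $h=h(x)$.

\medskip\noindent\emph{Proof of (a).}
Pairwise independence gives $\Var N_r\le\E N_r$. So for $x\le r$, Cantelli's inequality yields $G_{\F}(x)\ge\E N_r/(1+\E N_r)\ge m/2\ge\omega(x)m$.

For $x>r$ we have $\sum_i\alpha_i=1$. Also $q_i\ge\alpha_i$, and $\alpha_i(1-q_i)\le xq_i(1-\alpha_i)$ by Lemma~\ref{lem:regular}. Hence
\[
\E[N_x-1]=\sum_i\big(q_i(1-\alpha_i)-\alpha_i(1-q_i)\big)\ge(1-x)h,
\qquad
\Var N_x=\sum_iq_i(1-q_i)\le h .
\]
We may assume $h>0$. Cantelli's inequality for $N_x-1$ gives
\[
G_{\F}(x)\ge\frac{(1-x)^2h}{1+(1-x)^2h}\ge\omega(x)\min\{1,h\}.
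\]

\medskip\noindent\emph{Proof of (b).}
For $x\le r$ this is the union bound. Let $x>r$ and fix $i$. If two bidders reach $x$, then some bidder other than $i$ does, so $G_{\F'}(x)\le\sum_{j\ne i}q_j$. Averaging over $i$ with weights $\alpha_i$ gives $G_{\F'}(x)\le h$.

\medskip\noindent\emph{Proof of (c).}
Put $D_i=1-\alpha_i+x\alpha_i$. For $i\ne j$ we have $\alpha_i+\alpha_j\le1$, and so
\[
D_i+D_j\ge1\qquad\text{and}\qquad D_i\ge\alpha_j+x(1-\alpha_j).
\]
Use the union bound over pairs, then Lemma~\ref{lem:regular}, then the first of these inequalities:
\[
\frac{G_{\F'}(1/x)}{x^2}
\le\sum_{i<j}\frac{q_i(1/x)\,q_j(1/x)}{x^2}
\le\sum_{i<j}\frac{\alpha_i\alpha_j}{D_iD_j}
\le\sum_{i<j}\alpha_i\alpha_j\Big(\frac1{D_i}+\frac1{D_j}\Big)
=\sum_i\alpha_i\sum_{j\ne i}\frac{\alpha_j}{D_i}.
\]
The last sum is at most $m$, because $\sum_{j\ne i}\alpha_j\le1-\alpha_i\le D_i$. The second inequality and Lemma~\ref{lem:regular} give $\alpha_j/D_i\le q_j$, so the sum is also at most $\sum_i\alpha_i\sum_{j\ne i}q_j\le h$. It is therefore at most $H(x)$.
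\end{proof}

\end{document}
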